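\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\Ainf}{\mathcal{A}_\infty}
\newcommand{\OB}{\Omega\mathrm{B}}
\newcommand{\RB}{{}_\lambda\mathfrak{RBA}}
\newcommand{\RBinf}{{}_\lambda\mathfrak{RBA}_\infty}
\newcommand{\ac}{\text{\textup{!`}}}

\begin{document}

\title[The minimal model of the Rota-Baxter operad]{The minimal model of the Rota-Baxter operad via the bar-cobar resolution}
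\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhou that the dg operad of homotopy Rota-Baxter algebras of weight $\lambda$ is the minimal model of the operad of Rota-Baxter algebras of weight $\lambda$. The free homotopy Rota-Baxter algebra on one generator is shown to be quasi-isomorphic to the free product of a polynomial algebra with the bar-cobar resolution of its own descendent algebra. The theorem then follows by induction from the K\"unneth formula. No monomial order, Gr\"obner basis or normal form is needed.
\end{abstract}

\subjclass[2020]{18M70, 17B38, 18M65}
\keywords{bar-cobar resolution, homotopy Rota-Baxter algebra, minimal model, operad, Rota-Baxter algebra}

\maketitle
\tableofcontents

\section*{Introduction}

The deformation theory and the homotopy theory of an algebraic structure can both be read off from a minimal model of its operad. The generators and differential of the model give the deformation complex with its $L_\infty$-structure, and the algebras over the model are the homotopy versions of the structure. For a Koszul operad the model is supplied by Koszul duality \cite{GK94,LV12}. Otherwise one has to find a differential and prove that it has no unwanted homology. Drummond-Cole and Vallette \cite{DCV13} did this for the Batalin-Vilkovisky operad, and Dotsenko and Khoroshkin \cite{DK13} gave a general method based on Gr\"obner bases.

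Rota-Baxter algebras, which go back to Baxter \cite{Bax60} and are treated at length in \cite{Guo12}, fall outside Koszul duality because their defining relation is not quadratic. For their operad $\RB$, the generators of the minimal model were determined in \cite{DK13}. Wang and Zhou \cite{WZ21,WZ24} found the differential. They constructed a homotopy cooperad $\RB^{\ac}$ and proved, for every weight $\lambda$, that its cobar construction $\RBinf$ is the minimal model of $\RB$ \cite[Theorem 3.5]{WZ24}.

We know of two proofs of this theorem, and both go through leading monomials. Wang and Zhou order the tree monomials, single out the effective ones, define a contracting homotopy by recursion along the order, and verify it case by case. Dotsenko's argument, sketched in \cite[Remark 3.13]{WZ24}, filters $\RBinf$ by a monomial order and identifies the associated graded complex with the minimal model of a monomial operad constructed in \cite{DK13}. Later work on related operads also relies on ordering trees; see \cite{SWZZ} for Nijenhuis algebras and \cite{CWZ26}, which uses algebraic Morse theory, for Rota-Baxter Lie algebras.

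\medskip

The proof given here has a different mechanism. A homotopy Rota-Baxter operator on $A$ is an $A_\infty$-morphism to $A$ from a second $A_\infty$-structure $A_\star$ on the same complex. When $A$ is free on one generator $a$, the values of this morphism, together with $a$, freely generate $A$. This yields a quasi-isomorphism
\[
A\xrightarrow{\ \sim\ } a\bfk[a]\sqcup \OB A_\star ,
\]
where $\sqcup$ is the free product of dg algebras and $\OB$ is the bar-cobar resolution. But $\OB A_\star$ has the same homology as $A$. So the homology of $A$ is expressed in terms of itself, with a shift in the size of trees, and induction shows that it lies in degree zero.

The same point of view reduces the identity $\partial^2=0$, obtained in \cite{WZ24} by cancelling eight multiple sums, to a few lines. Apart from elementary homological algebra, we use only two textbook facts, neither of which concerns Rota-Baxter operators: the $A_\infty$-operad resolves the associative operad, and $\OB D$ resolves $D$.

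Some of the ingredients have a history. The operad $\RBinf$ is that of Wang and Zhou, and the descendent structure $A_\star$ is not claimed as new; compare \cite{WZ21}. The idea of treating $T$ and $T+\lambda\Id$ on an equal footing goes back to Atkinson \cite{Atk63} and Semenov-Tian-Shansky \cite{Sem83}. In degree zero, the displayed map corresponds to the description of free Rota-Baxter algebras by alternating words due to Ebrahimi-Fard and Guo \cite{EG08}, although we do not use that description. Our contribution is the quasi-isomorphism itself, the induction based on it, and the short verification of $\partial^2=0$.

\medskip

Section~\ref{Sec: prelim} fixes notation and recalls the two facts. Section~\ref{Sec: dual} defines the differential and shows that it squares to zero. Section~\ref{Sec: model} proves the theorem.

We work over a field $\bfk$ of any characteristic and fix $\lambda\in\bfk$. Operads are nonsymmetric and have no operations of arity $0$, algebras are nonunital, gradings are homological, and signs follow the Koszul rule.

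\section{Preliminaries}\label{Sec: prelim}

\subsection{Compositions in an operad}

Let $\mathcal O$ be a graded operad. For homogeneous $f=\sum_n f_n$, $g$ and $h$ in $\prod_n\mathcal O(n)$, with $|g|=0$, put
\begin{gather*}
f\{h\}=\sum_{n,i}f_n\circ_i h,\qquad f\circ g=\sum_n f_n(g,\dots,g),\\
f\circ(g;h)=\sum_{n,i}f_n(\underbrace{g,\dots,g}_{i-1},h,g,\dots,g).
\end{gather*}
These sums are finite in each arity. Associativity of composition gives
\begin{gather}
(f\{h\})\circ g=f\circ(g;h\circ g),\qquad (f\circ g)\{h\}=f\circ(g;g\{h\}),\label{Eq: assoc}\\
(f\{h\})\{h\}=f\{h\{h\}\}\quad\text{if $|h|$ is odd}.\label{Eq: odd}
\end{gather}
There are no signs in \eqref{Eq: assoc} because $g$ is even. In \eqref{Eq: odd}, the terms with the two copies of $h$ on different inputs of $f$ cancel in pairs. Any derivation $\partial$ of degree $-1$ satisfies
\begin{equation}\label{Eq: Leibniz}
\partial(f\{h\})=(\partial f)\{h\}+(-1)^{|f|}f\{\partial h\},\quad
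\partial(f\circ g)=(\partial f)\circ g+(-1)^{|f|}f\circ(g;\partial g).
\end{equation}

\subsection{$A_\infty$-algebras and the bar-cobar resolution}

An \emph{$A_\infty$-algebra} is a complex $E$ with maps $x_n:(sE)^{\ot n}\to sE$, $n\geqslant2$, of degree $-1$, such that $x=\sum x_n$ satisfies $\partial x=-x\{x\}$. Here $s$ is the suspension and $\partial$ is the differential of the Hom-complex. Dg algebras are the case where $x_n=0$ for $n\geqslant 3$. An \emph{$A_\infty$-morphism} $f:(D,w)\to(E,x)$ consists of maps $f_n:(sD)^{\ot n}\to sE$, $n\geqslant 1$, of degree $0$, such that $\partial f=f\{w\}-x\circ f$. Writing $d$ for the differentials of $sD$ and $sE$, this says
\begin{equation}\label{Eq: morphism}
d\,f=f\{d+w\}-x\circ f .
\end{equation}

The dg operad $\Ainf$ of $A_\infty$-algebras is freely generated by operations $m_n$, $n\geqslant2$, of degree $n-2$, the desuspended forms of the $x_n$. Let $\varepsilon$ be its projection onto the associative operad, which sends $m_2$ to the product and the other $m_n$ to zero. Our first classical fact is the contractibility of the associahedra, or equivalently the Koszul property of the associative operad.

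\begin{thm}[{\cite{Sta63}, \cite[Chapter 9]{LV12}}]\label{Thm: Stasheff}
For each $j\geqslant1$, the map $\varepsilon:\Ainf(j)\to\bfk$ is a quasi-isomorphism.
\end{thm}

All filtrations below are increasing, exhaustive and indexed by the nonnegative integers. If $\gr C$ has no homology in some degree, then neither has $C$, since one can keep lowering the filtration of a cycle by subtracting boundaries. Applied to a mapping cone, this shows that a filtered chain map $\pi$ is a quasi-isomorphism whenever $\gr\pi$ is.

Let $(D,w)$ be an $A_\infty$-algebra. Its \emph{bar-cobar resolution} $\OB D$ is a dg algebra, which as a graded algebra is free on $\bigoplus_{k\geqslant1}s^{-1}(sD)^{\ot k}$. We write the generators as $[b_1|\cdots|b_k]$ with $b_i\in D$. The differential is determined by requiring that the tautological maps $\iota_k:(sD)^{\ot k}\to s\OB D$ satisfy \eqref{Eq: morphism}, that is, form an $A_\infty$-morphism $\iota:D\to\OB D$. Our second classical fact is the following (see \cite[Section 11.4]{LV12}); we recall its proof.

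\begin{lem}\label{Lem: bar-cobar}
The chain map $D\to\OB D$, $b\mapsto[b]$, is a quasi-isomorphism.
\end{lem}

\begin{proof}
Up to signs, a term of the differential either differentiates one entry, or applies some $w_j$ to $j\geqslant2$ consecutive entries, or replaces one bar ``$\,|\,$'' by ``$\,][\,$''. Filter by the total number $N$ of entries. The terms containing $w$ vanish in the associated graded complex, whose piece $N=1$ is $D$. A piece with $N\geqslant 2$ is $C'\oplus C''$, where the first two entries are separated by ``$\,|\,$'' in $C'$ and by ``$\,][\,$'' in $C''$. Here $C''$ is a subcomplex and the component $C'\to C''$ of the differential is bijective. So this piece is the cone of an isomorphism, and is acyclic.
\end{proof}

\subsection{Rota-Baxter algebras}

A \emph{Rota-Baxter algebra of weight $\lambda$} is an associative algebra $R$ with a linear operator $T$ such that
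\[
T(u)T(v)=T(u\star v),\qquad\text{where}\quad u\star v=T(u)v+uT(v)+\lambda uv .
\]
The product $\star$ defines the \emph{descendent algebra} $R_\star$. The operad $\RB$ is generated by the product $\mu$ and the operator $T$, subject to associativity and this relation.

\section{The Koszul dual homotopy cooperad}\label{Sec: dual}

A coaugmented homotopy cooperad amounts to a differential on a free operad, namely its cobar construction. We present the homotopy cooperad of Wang and Zhou in this form, starting with its operadic suspension, where the signs are simplest.

Let $\calq$ be the free graded operad on generators $x_n$ ($n\geqslant2$) of degree $-1$ and $y_n$ ($n\geqslant1$) of degree $0$, the index being the arity. Put $x=\sum x_n$, $y=\sum y_n$ and
\[
w=\sum_{p\geqslant2}\ \sum_{S\subsetneq\{1,\dots,p\}}\lambda^{p-1-|S|}\,x_p(z_1,\dots,z_p),\qquad
z_i=\begin{cases}y,&i\in S,\\ \Id,&i\notin S.\end{cases}
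\]
Thus $w$ has degree $-1$ and lives in arities $\geqslant2$, and multilinear expansion gives
\begin{equation}\label{Eq: difference}
\lambda w=x\circ(y+\lambda\Id)-x\circ y .
\end{equation}
Define a derivation $\partial$ of $\calq$ by
\begin{equation}\label{Eq: differential}
\partial x=-x\{x\},\qquad \partial y=y\{w\}-x\circ y .
\end{equation}
Arity by arity, these are the formulas for $\partial x_n$ and $\partial y_n$ in \cite[Section 2]{WZ24}, where $|S|$ is written $q-1$.

\begin{prop}\label{Prop: square zero}
We have $\partial w=-w\{w\}$ and $\partial^2=0$.
\end{prop}

\begin{proof}
Both claims are polynomial in $\lambda$, so we may work over $\bfk[\lambda]$ with $\lambda$ an indeterminate. By \eqref{Eq: difference} and $\Id\{w\}=w$, the equation
\[
\partial g=g\{w\}-x\circ g
\]
holds for $g=y+\lambda\Id$ as well as for $g=y$. For either choice, \eqref{Eq: Leibniz} and \eqref{Eq: assoc} give
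\begin{equation}\label{Eq: key}
\partial(x\circ g)=-x\circ(g;x\circ g)-x\circ(g;\partial g)=-x\circ(g;g\{w\})=-(x\circ g)\{w\}.
\end{equation}
Subtracting the two instances of \eqref{Eq: key} and cancelling $\lambda$, we get $\partial w=-w\{w\}$. Now, by \eqref{Eq: key} and \eqref{Eq: odd},
\begin{align*}
\partial^2y&=(\partial y)\{w\}+y\{\partial w\}+(x\circ y)\{w\}=(y\{w\})\{w\}-y\{w\{w\}\}=0,\\
\partial^2x&=(x\{x\})\{x\}-x\{x\{x\}\}=0 .
\end{align*}
Since $\partial^2$ is a derivation, it vanishes.
\end{proof}

\begin{defn}\label{Def: RBinfty}
The dg operad $\RBinf=\Omega(\RB^{\ac})$ is the operadic desuspension of $\calq$. It has the same complexes as $\calq$, with degrees in arity $n$ raised by $n-1$, and for $f\in\calq(b)$ and $g\in\calq(c)$ the composition $f\circ_ig$ is multiplied by $(-1)^{(b-1)|g|+(c-1)(b-i)}$, where $|g|$ is the degree in $\calq$. Its algebras are called \emph{homotopy Rota-Baxter algebras of weight $\lambda$}. Such a structure on $A$ is the same as a $\calq$-algebra structure on $sA$.
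\end{defn}

As elements of $\RBinf$, the generators $x_n$ and $y_n$ are written $m_n$ and $T_n$. They have degrees $n-2$ and $n-1$, and the $m_n$ generate $\Ainf$. Inserting the signs of Definition~\ref{Def: RBinfty} into \eqref{Eq: differential} gives the formulas of \cite[Section 3]{WZ24}:
\begin{align}
\partial m_n&=\sum_{j=2}^{n-1}\sum_{i=1}^{n-j+1}(-1)^{i+j(n-i)}\,m_{n-j+1}\circ_im_j,\label{Eq: dm}\\
\partial T_n&=\sum(-1)^{\alpha}\,m_k(T_{l_1},\dots,T_{l_k})
+\sum(-1)^{\beta}\lambda^{p-q}\;T_{r_1}\circ_i m_p(\dots,T_{r_2},\dots,T_{r_q},\dots).\label{Eq: dT}
\end{align}
In \eqref{Eq: dT}, the first sum is over $k\geqslant2$ and $l_1+\dots+l_k=n$. The second is over $p\geqslant2$, $1\leqslant q\leqslant p$, $r_1+\dots+r_q=n-(p-q)$, $1\leqslant i\leqslant r_1$, and the inputs $k_1<\dots<k_{q-1}$ of $m_p$ that receive $T_{r_2},\dots,T_{r_q}$. Graftings are made from left to right, and
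\begin{gather*}
\alpha=1+\sum_{j=1}^k(k-j)(l_j-1),\\
\beta=1+i+\Big(p+\sum_{j=2}^q(r_j-1)\Big)(r_1-i)+\sum_{j=2}^q(r_j-1)(p-k_{j-1}).
\end{gather*}
We record $\alpha$ and $\beta$ to identify the operad; the argument does not manipulate them.

The equations $\partial w=-w\{w\}$ and $\partial y=y\{w\}-x\circ y$ have the following meaning.

\begin{cor}\label{Cor: descendent}
Let $A$ be a homotopy Rota-Baxter algebra. Then $A_\star=(A,w)$ is an $A_\infty$-algebra, and $y$ is an $A_\infty$-morphism from $A_\star$ to $(A,x)$.\qed
\end{cor}

\section{The minimal model}\label{Sec: model}

\begin{defn}[\cite{DCV13}]\label{Def: minimal}
A \emph{minimal model} of an operad $\mathcal P$ is a dg operad $(\mathcal F(M),\partial)$, free as a graded operad on a collection $M$, with a surjective quasi-isomorphism onto $\mathcal P$, such that
\begin{itemize}
\item[(i)] $\partial M$ lies in the span of the trees with at least two vertices;
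\item[(ii)] $M=\bigoplus_{k\geqslant1}M_{(k)}$ with $\partial M_{(k+1)}\subset\mathcal F(M_{(1)}\oplus\dots\oplus M_{(k)})$ for all $k\geqslant 1$.
\end{itemize}
\end{defn}

\begin{thm}[Wang--Zhou]\label{Thm: main}
For every $\lambda\in\bfk$, the dg operad $\RBinf$ is the minimal model of $\RB$.
\end{thm}

We begin with degree zero.

\begin{lem}\label{Lem: H0}
Sending $m_2$ to $\mu$, $T_1$ to $T$ and the other generators to zero defines a surjection of dg operads $\RBinf\to\RB$ which induces $\rmH_0(\RBinf)\cong\RB$.
\end{lem}

\begin{proof}
The degree zero part is free on $m_2$ and $T_1$. A tree of degree one has exactly one vertex of positive degree, labelled $m_3$ or $T_2$. So the boundaries in degree zero form the ideal generated by
\begin{align*}
\partial m_3&=m_2\circ_2m_2-m_2\circ_1m_2,\\
\partial T_2&=T_1\circ_1(m_2\circ_1T_1+m_2\circ_2T_1+\lambda m_2)-m_2(T_1,T_1).
\end{align*}
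These are the relations of $\RB$.
\end{proof}

From now on, let
\[
A=\bigoplus_{n\geqslant1}\RBinf(n)
\]
be the free homotopy Rota-Baxter algebra on one cycle $a$ of degree $0$. It has a basis of planar rooted trees with black vertices $m_n$ and white vertices $T_n$, and $a$ is the tree with no vertices. Let $V$ be the span of $a$ and the trees with a white root. Cutting each tree just below its lowest white vertices gives decompositions of graded spaces
\begin{equation}\label{Eq: cut}
A=\bigoplus_{j\geqslant1}\Ainf(j)\ot V^{\ot j},\qquad
V=\bfk a\oplus\bigoplus_{k\geqslant1}T_k(A^{\ot k}),
\end{equation}
where each $T_k$ is injective on $A^{\ot k}$.

Let $G=a\bfk[a]\sqcup\OB A_\star$ be the dg algebra obtained from $\OB A_\star$ by freely adjoining a cycle $a$ of degree $0$. We identify the generating space of $G$ with $V$ by matching $a$ with $a$ and $\iota_k$ with $y_k$. Thus $[b_1|\cdots|b_k]$ corresponds to $\pm T_k(b_1,\dots,b_k)$, and $G=\bigoplus_{j\geqslant1}V^{\ot j}$ as a graded algebra.

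\begin{prop}\label{Prop: free product}
The map $\pi=\bigoplus_j\varepsilon\ot\Id_{V^{\ot j}}:A\to G$ is a surjective quasi-isomorphism.
\end{prop}

\begin{proof}
By construction $\pi$ is onto, commutes with the operations $m_n$, fixes $a$, and satisfies $\pi y=\iota$. Both $A$ and $G$ are $A_\infty$-algebras, and $V$ generates $A$ under the $m_n$. So to see that $\pi$ is a chain map it suffices to check this on $V$. On $a$ it is clear. On the images of the $y_k$ it holds because $y$ and $\iota$ are both $A_\infty$-morphisms out of $A_\star$: by Corollary~\ref{Cor: descendent} and \eqref{Eq: morphism},
\[
\pi\,d\,y=\pi\big(y\{d+w\}-x\circ y\big)=\iota\{d+w\}-x\circ\iota=d\,\iota=d\,\pi y .
\]

Now filter $A$ and $G$ by the homological degree of the factor $V^{\ot j}$. In $A$, the differential of $\Ainf(j)$ preserves this degree. Differentiating a factor $v\in V$ lowers it, because $\partial v$ has total degree $|v|-1$ and $\Ainf$ is nonnegatively graded. In $G$, every term of the differential lowers it. Hence $\gr\pi$ is the map $\bigoplus_j\varepsilon\ot\Id_{V^{\ot j}}$, where $V$ now carries the zero differential. This is a quasi-isomorphism by Theorem~\ref{Thm: Stasheff}, and therefore so is $\pi$.
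\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
Condition (i) of Definition~\ref{Def: minimal} is visible in \eqref{Eq: dm} and \eqref{Eq: dT}. For (ii), let $M_{(k)}$ be spanned by $m_{k+1}$ and $T_k$, the generators of degree $k-1$; the differential of a generator involves only generators of lower degree. By Lemma~\ref{Lem: H0}, it remains to show that $\rmH_\bullet(A)$ is concentrated in degree zero.

Define the \emph{size} of a tree to be the sum of the arities of its white vertices. Every term of $\partial m_n$ has size $0$, and every term of $\partial T_n$ has size $n$ minus its exponent of $\lambda$. So size filters $A$, and the associated graded complex is the complex $A$ for $\lambda=0$. We may therefore assume that $\lambda=0$. Then $A$ is the direct sum of its subcomplexes $A^{(r)}$ of size $r\geqslant 0$.

Grade $G=\bigoplus_jV^{\ot j}$ by size as well, so that $a$ has size $0$ and $[b_1|\cdots|b_k]$ has size $k$ plus the sizes of the $b_i$. The surjective chain map $\pi$ preserves size, hence so does the differential of $G$. The quasi-isomorphism $b\mapsto[b]$ of Lemma~\ref{Lem: bar-cobar} raises size by one. Thus, with $A^{(-1)}=0$,
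\[
\rmH_\bullet\big(A^{(r)}\big)\cong\rmH_\bullet\big(G^{(r)}\big),\qquad
\rmH_\bullet\big((\OB A_\star)^{(r)}\big)\cong\rmH_\bullet\big(A^{(r-1)}\big).
\]
As a complex, the free product $G$ is a direct sum of tensor products whose factors are alternately $a\bfk[a]$ and $\OB A_\star$. By the K\"unneth formula, $\rmH_\bullet(A^{(r)})$ is then a direct sum of tensor products of copies of $a\bfk[a]$ and of spaces $\rmH_\bullet(A^{(r')})$ with $r'<r$. Since $a\bfk[a]$ lies in degree zero, induction on $r$ shows that $\rmH_\bullet(A^{(r)})$ does too.
\end{proof}

\begin{remark}
Let $R=\rmH_0(A)$ be the free Rota-Baxter algebra on $a$. Taking homology in Proposition~\ref{Prop: free product} gives an isomorphism of algebras $R\cong a\bfk[a]\sqcup R_\star$ for every $\lambda$, in which $R_\star$ is embedded by $T$. Iterating it produces the basis of alternating bracketed words of \cite{EG08}. So normal forms for Rota-Baxter algebras are a consequence of this proof and are not among its inputs.
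\end{remark}

\end{document}
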